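\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\D{\mathcal D}
\def\eps{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\di}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}

\title{An intrinsic surface measure for arbitrary probability measures in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With every Borel probability measure $\nu$ on a separable Hilbert space we associate a single measure $\rho$ of codimension one, for which the coarea formula holds for all Sobolev functions. Neither closability of the gradient nor nondegeneracy of the function is required. The normalized surface measures of Da Prato, Lunardi and Tubaro turn out to be restrictions of $\rho$, at every level. For differentiable measures and functions with quasicontinuous gradient, we give a necessary and sufficient condition for the existence of the surface measure at a given noncritical level. The results apply to uniformly convex $C^1$ functions and to invariant measures of stochastic PDEs.
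\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\nu$ be a Borel probability measure on a separable Hilbert space $(X,\langle\cdot,\cdot\rangle,\|\cdot\|)$, let $R\in\mathcal L(X)$ and let $1<p<\infty$. Our aim is to build from these data one measure $\rho$ that plays the role of the Hausdorff measure of codimension one, and serves as surface measure on the level sets of all Sobolev functions at once.

For a Borel function $g:X\to\R$ set
$$F_\varphi(r)=\int_{\{g\le r\}}\varphi\,d\nu,\qquad \Sigma_r=\{g=r\},\qquad r\in\R .$$
Following Airault and Malliavin \cite{AM}, one looks for measures $\sigma_r^g$ such that
\begin{equation}\label{goal}
F_\varphi'(r)=\int_X\varphi\,d\sigma^g_r,\qquad \varphi\in C_b(X).
\end{equation}
For non Gaussian $\nu$ this was done by Da Prato, Lunardi and Tubaro \cite{DLT} under two assumptions.

\begin{Hypothesis}\label{h1}
The operator $R\nabla$, with domain $C^1_b(X)$, is closable in $L^q(X,\nu)$ for all $q\in(1,\infty)$. Its closure is called $M$, and has domain $W^{1,q}(X,\nu)$.
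\end{Hypothesis}

\begin{Hypothesis}\label{h2}
For all $q\in(1,\infty)$, $g\in W^{1,q}(X,\nu)$ and the field $\Psi=Mg/\|Mg\|^2$ is in the domain of the adjoint of $M$.
\end{Hypothesis}

Their main result \cite[Thm.~3.3]{DLT} gives \eqref{goal} for every $r$. If moreover $Mg\in W^{1,q}(X,\nu;X)$ for some $q>2$, the normalized measure $\|Mg\|\sigma_r^g$ depends only on the set $\{g<r\}$ \cite[Thm.~5.3]{DLT}.

Related constructions use other vector fields in place of $\Psi$ \cite{BM,BDT}, or work locally on smooth surfaces \cite{Ug,Pu}. Perimeters for differentiable measures are studied in \cite{DL}. In these approaches each function, or each surface, comes with its own measure. For Gaussian $\nu$ more is known: the normalized measures are pieces of one measure, the Hausdorff--Gauss measure of Feyel and de La Pradelle \cite{FP,CL}. That measure is built from finite dimensional slices, and both \cite{DLT} and the recent paper \cite{WYZ} regard it as tied to the Gaussian structure. It is also suggested in \cite[Sect.~9]{DLT} that a geometric surface measure cannot be obtained without some negative moment of $\|Mg\|$.

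We replace slices by a Carath\'eodory construction with rescaled capacities. It requires no assumption on $\nu$. If $R\nabla$ is not closable, $M$ will be the tangential gradient recalled in Section 2; under Hypothesis \ref{h1} it is the operator above. The basic identity is
\begin{equation}\label{main}
\|Mg\|\,\sigma_r^g=\rho_r,\qquad\text{where }\rho_r(A):=\rho(A\cap\Sigma_r).
\end{equation}
Some of the results use Fomin differentiability of $\nu$.

\begin{Hypothesis}\label{h3}
For each $z\in X$ there is $v_z\in L^1(X,\nu)$ such that $\int_X\langle R\nabla\varphi,z\rangle\,d\nu=\int_X\varphi v_z\,d\nu$ for all $\varphi\in C^1_b(X)$.
\end{Hypothesis}

We prove the following statements for $g\in W^{1,p}(X,\nu)$.
\begin{itemize}
\item[(A)] With no assumption on $\nu$ or $g$, \eqref{goal} and \eqref{main} hold for almost every $r$, and
\begin{equation}\label{coarea}
\int_Xf\,\|Mg\|\,d\nu=\int_\R\int_{\Sigma_r}f\,d\rho\,dr
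\end{equation}
for every Borel $f\ge0$ (Theorem \ref{ThA}).
\item[(B)] If $\Psi\in L^{p/(p-1)}$ has an integrable divergence, \eqref{goal} holds for every $r$. So does \eqref{main}, provided $\|Mg\|$ is quasicontinuous (Theorem \ref{ThB}). This contains \cite[Thm.~3.3]{DLT} and identifies all the normalized measures of that paper.
\item[(C)] Let Hypothesis \ref{h3} hold, let $Mg$ be quasicontinuous, and let the critical points on $\Sigma_r$ form a set of capacity zero. Then
$$F_\varphi'(r)=\int_{\Sigma_r}\frac{\varphi}{\|Mg\|}\,d\rho,\qquad\varphi\in C_b(X)\cup W^{1,p}(X,\nu),$$
if and only if $\int_{\{|g-r|<h\}}|\varphi|\,d\nu\le Kh\|\varphi\|_{W^{1,p}}$ with $K$ independent of $\varphi$ and $h$ (Theorem \ref{ThC}). No second derivative of $g$ is involved.
\item[(D)] Under Hypothesis \ref{h3}, an integration by parts formula holds on $\{g<r\}$ whenever $\rho(\Sigma_r)<\infty$ (Theorem \ref{ThD}).
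\end{itemize}

The mere existence of $\sigma_r^g$ in (A) follows from disintegration, and in (B) it is obtained essentially as in \cite{DLT,BM}. The new point in these two statements is the measure $\rho$. Statement (A) covers cases where slicing is impossible: by \cite{AGSS}, every nondegenerate log-concave measure satisfies Hypothesis \ref{h1} with $R=I$, although it may be singular to all its nontrivial translates.

The paper is organized as follows. Section 2 collects facts on Sobolev spaces and capacities. In Section 3 we define $\rho$ and estimate it from above and from below. Section 4 contains (A), and Section 5 contains (B), (C) and (D). In Section 6 we treat uniformly convex $C^1$ functions. As a special case, the restriction $\gamma\le1/2$ on the noise in the reaction--diffusion example of \cite{DLT} is removed. In Section 7 we show that the side conditions in (B) and (C) cannot be dropped, and that under Hypothesis \ref{h1} one measure serves for all $p$.

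\section{Notation and preliminaries, Sobolev spaces and capacities}

We set $p'=p/(p-1)$ and write $\|\cdot\|_q$ for $L^q$ norms with respect to $\nu$. The space $C^1_b(X)$ consists of the bounded $C^1$ functions with bounded gradient. Every bounded uniformly continuous function is a uniform limit of such functions \cite{LL}.

Let $\D$ be the space of all $V\in L^{p'}(X,\nu;X)$ for which there is $\di V\in L^1(X,\nu)$ with
$$\int_X\langle R\nabla\varphi,V\rangle\,d\nu=-\int_X\varphi\,\di V\,d\nu,\qquad\varphi\in C^1_b(X).$$
Take a sequence $(V_k)$ dense in $\D$ for the $L^{p'}$ norm, and let $\Pi(x)$ be the orthogonal projection on the closed span of the vectors $V_k(x)$. This notion of tangent space is due to \cite{BBS}; see \cite{PR} for infinite dimensions.

\begin{Lemma}\label{tangent}
The closure of $\D$ in $L^{p'}(X,\nu;X)$ is $\{V:\Pi V=V\text{ a.e.}\}$. The operator $\Pi R\nabla$, with domain $C^1_b(X)$, is closable in $L^p(X,\nu)$. If $R\nabla$ is closable in $L^p(X,\nu)$, or if Hypothesis \ref{h3} holds, then $\Pi=I$ a.e.
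\end{Lemma}

\begin{proof}
Clearly $\Pi V=V$ for $V\in\overline\D$. Since $\D$ is stable under multiplication by $C^1_b$ functions, $\overline\D$ is stable under multiplication by bounded Borel functions. Let $\Pi V=V$. The projection of $V(x)$ on the span of $V_1(x),\dots,V_n(x)$ can be written as $\sum_{k\le n}c_k(x)V_k(x)$ with Borel coefficients. Multiplying by $\one_{\{\max|c_k|\le m\}}$ and letting first $m$ and then $n$ go to infinity, we get $V\in\overline\D$.

Let $u_n\in C^1_b(X)$, $u_n\to0$ in $L^p$ and $\Pi R\nabla u_n\to G$ in $L^p$. For $V\in\D$,
$$\int_X\langle G,V\rangle\,d\nu=\lim_n\int_X\cos (u_n)\langle R\nabla u_n,V\rangle\,d\nu=-\lim_n\int_X\sin (u_n)\di V\,d\nu=0 .$$
Since $\|G\|^{p-2}G\in\overline\D$, we obtain $G=0$.

If $R\nabla$ is closable, the domain of its adjoint is dense in $L^{p'}$ and is contained in $\D$. Under Hypothesis \ref{h3}, $\D$ contains every constant field $z$, with $\di z=-v_z$. In both cases $\Pi=I$.
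\end{proof}

From now on $M$ is the closure of $\Pi R\nabla$, and $W=W^{1,p}(X,\nu)$ is its domain, with norm $\|u\|_W=\|u\|_p+\|Mu\|_p$. We set $W_b=W\cap L^\infty$. The following facts are proved in \cite[Sect.~2]{DLT} by approximation arguments in which the factor $\Pi$ makes no difference. The space $W$ is reflexive. If $\psi$ is Lipschitz and piecewise $C^1$, then $M(\psi\circ u)=\psi'(u)Mu$. Moreover $Mu=0$ a.e.\ on each level set of $u$, and the Leibniz rule holds in $W_b$. Approximating $\varphi\in W_b$ by uniformly bounded $C^1_b$ functions, we see that for $V\in\D$
\begin{equation}\label{leibniz}
\varphi V\in\D,\qquad\di(\varphi V)=\varphi\di V+\langle M\varphi,V\rangle,\qquad\int_X\di(\varphi V)\,d\nu=0 .
\end{equation}

The capacity of an open set $O$ is $\capa(O)=\inf\{\|u\|_W:\one_O\le u\le1\text{ a.e.}\}$. For any set $A$, $\capa(A)$ is the infimum of $\capa(O)$ over open $O\supset A$. Sets of capacity zero are called \emph{polar}. A real or $X$-valued Borel function is \emph{quasicontinuous} if there are open sets of arbitrarily small capacity such that its restrictions to their complements are continuous.

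We use the standard properties, see \cite[Sect.~8.13]{Bo} and \cite[Prop.~4.2]{DLT}. The capacity is countably subadditive. Each $u\in W$ has a quasicontinuous version, and this version satisfies $\capa(\{|u|>t\})\le\|u\|_W/t$. An inequality between quasicontinuous functions that holds a.e.\ in an open set holds there outside a polar set. \emph{Elements of $W$ are always represented by quasicontinuous versions.} We do the same with $Mg$ or $\|Mg\|$ when they have such a version. A set is called \emph{quasi open} if it has the form $\{f>0\}$ with $f$ quasicontinuous. Open sets are quasi open, and so are finite intersections of quasi open sets.

\begin{Lemma}\label{cutoff}
\begin{itemize}
\item[(i)] Every quasi open set $O$ has a sequence of \emph{cutoffs}, namely functions $\chi_n\in W$ such that $0\le\chi_n\le\chi_{n+1}\le\one_O$ and $O\setminus\bigcup_n\{\chi_n=1\}$ is polar.
\item[(ii)] There are compact sets whose complements have arbitrarily small capacity.
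\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $O=\{f>0\}$. Choose open sets $O_k$ off which $f$ is continuous, and $u_k\in W$ with $\one_{O_k}\le u_k\le1$ everywhere and $\|u_k\|_W\to0$. The set $O\cup O_k$ is open, so it equals $\{d_k>0\}$ for some nonnegative $d_k\in C^1_b(X)$ (sum a series of bump functions). Then $w_k=d_k(1-u_k)$ vanishes outside $O$ and is positive on $O\setminus\{u_k=1\}$. Since $\bigcap_k\{u_k=1\}$ is polar, we may take $\chi_n=\min\{1,n\sum_{k\le n}w_k\}$.

(ii) We use the argument of \cite{RS}. Let $(x_j)$ be dense in $X$ and $u_n(x)=\min\{1,\|x-x_1\|^2,\dots,\|x-x_n\|^2\}$. The sequence $(u_n)$ decreases to $0$ and is bounded in $W$, so it tends weakly to $0$ in $W$. Hence there are finite convex combinations $w$ of the $u_n$ with arbitrarily small norm, and $u_n\le w$ for large $n$. It follows that $\capa(\{u_n>s\})\to0$ for each $s>0$. Given $\eta>0$, choose $n_i$ with $\capa(\{u_{n_i}>2^{-i}\})<\eta2^{-i}$. The set $\bigcap_{i\ge1}\{u_{n_i}\le2^{-i}\}$ is closed and totally bounded, and its complement has capacity at most $\eta$.
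\end{proof}

\section{Construction of the surface measure}

For $u\in W$ and $\eps>0$ we set
$$e_\eps(u)=\frac1{2\eps}\bigg(\frac{|u|^p}{p'}+\frac{(p\eps\|Mu\|)^p}{p}\bigg),\qquad E_\eps(u)=\int_Xe_\eps(u)\,d\nu .$$

\begin{Definition}
For $O$ open, let $\kappa_\eps(O)=\inf\{E_\eps(u):u\in W,\ \one_O\le u\le1\text{ a.e.}\}$. For $A\subset X$ let
$$\rho^\delta(A)=\inf\Big\{\sum_{i=1}^\infty\kappa_{\eps_i}(O_i):\ O_i\text{ open},\ A\subset\bigcup_iO_i,\ 0<\eps_i\le\delta\Big\},\qquad\rho(A)=\sup_{\delta>0}\rho^\delta(A).$$
\end{Definition}

The quantity $e_\eps(u)^{1/p}$ is a norm of the pair $(u,Mu)$. So, for $u\in W_b$ and $\chi\in W$ with $0\le\chi\le1$,
\begin{equation}\label{loc}
e_\eps(\chi u)^{1/p}\le\chi\,e_\eps(u)^{1/p}+c\,\eps^{1/p'}|u|\,\|M\chi\|\le(1+c'\eps\|M\chi\|)\,e_\eps(u)^{1/p},
\end{equation}
where $c,c'$ depend only on $p$.

\begin{Proposition}
$\rho$ is a measure on the Borel sets, and it vanishes on polar sets.
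\end{Proposition}

\begin{proof}
Each $\rho^\delta$ is an outer measure, hence so is $\rho$. Polar sets are null because $E_\delta(u)\le c_\delta\|u\|_W^p$.

Let $A_1,A_2$ have positive distance. Choose $\chi_1,\chi_2\in C^1_b(X)$ with values in $[0,1]$, such that $\chi_1\chi_2=0$ and $\chi_j=1$ on an open set $U_j\supset A_j$. Since $e_\eps(\chi_ju)=0$ a.e.\ on $\{\chi_j=0\}$, estimate \eqref{loc} gives
$$\kappa_\eps(O\cap U_1)+\kappa_\eps(O\cap U_2)\le(1+C\eps)^p\kappa_\eps(O),$$
with $C$ independent of $O$ and $\eps$. Therefore $\rho(A_1)+\rho(A_2)\le\rho(A_1\cup A_2)$, and Carath\'eodory's criterion applies.
\end{proof}

Until the end of Section 5 we fix $g\in W$. The measures $\rho_r$ do not depend on the choice of its quasicontinuous version. We set $\Phi(s)=1/p'+s^p/p$, so that $\Phi(s)\ge s$ and $\Phi(1)=1$.

\begin{Lemma}\label{upper}
Let $r\in\R$, $a>0$, $\chi\in W$, $0\le\chi\le1$. Then
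$$\rho_r(\{\chi=1\})\le\limsup_{h\to0^+}m(h),\qquad m(h):=\frac1{2h}\int_{\{|g-r|<h\}}\chi\,a\,\Phi\Big(\frac{\|Mg\|}a\Big)\,d\nu .$$
\end{Lemma}

\begin{proof}
Let $A=\Sigma_r\cap\{\chi=1\}$, $k=\exp(-|g-r|/(pa\eps))$ and $u=\chi k$. Then $u=1$ on $A$. Take an open set $O$ off which $u$ is continuous, and $w\in W$ with $w\ge\one_O$. For $\lambda>1$ the set $\{\lambda u>1\}\cup O$ is open and contains $A$, and $\min\{1,\lambda u+w\}$ is admissible for it. We can make $\|w\|_W$ and $\lambda-1$ arbitrarily small, so $\rho^\eps(A)\le E_\eps(u)$.

By the first inequality in \eqref{loc},
$$E_\eps(u)^{1/p}\le\Big(\int_X\chi\,e_\eps(k)\,d\nu\Big)^{1/p}+c\,\eps^{1/p'}\|M\chi\|_p .$$
By the chain rule and the Fubini Theorem,
$$\int_X\chi\,e_\eps(k)\,d\nu=\frac1{2\eps}\int_X\chi\,\Phi\Big(\frac{\|Mg\|}a\Big)e^{-|g-r|/(a\eps)}\,d\nu=\int_0^\infty se^{-s}m(a\eps s)\,ds .$$
If $\limsup_{h\to0^+}m(h)$ is finite, then $m$ is bounded on $(0,\infty)$. We conclude by Fatou's Lemma as $\eps\to0$.
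\end{proof}

\subsection{Stationary flows and lower bounds}

To estimate $\rho(A)$ from below we count the visits to $A$ of suitable random curves. Let $\mathcal N$ be the standard Gaussian measure on $\R$.

We use the stationary case of the superposition principle in $\R^\infty$ \cite[Thm.~7.1]{ATr}. It says the following. Let $\mu$ be a Borel probability on $\R^\infty$ and let $b=(b_i)$ be a Borel field with $b_i\in L^1(\mu)$ for each $i$. Assume that $\sum_i\int b_i\partial_if\,d\mu=0$ for all cylindrical $f$ of class $C^1_b$. Then there is a probability on $C([0,1];\R^\infty)$ with marginal $\mu$ at each time, concentrated on curves whose coordinates are absolutely continuous and solve $\omega_i'=b_i(\omega)$ a.e.

\begin{Lemma}\label{flow}
For each $V\in\D$ there is a Borel probability $\P$ on $C([0,1];X\times\R)$ such that the canonical process $(X_t,S_t)$ has law $\nu\otimes\mathcal N$ at each time, has absolutely continuous paths, and satisfies
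$$X_t'=S_t\,R^*V(X_t),\qquad S_t'=\di V(X_t).$$
For each $u\in W$, almost surely $t\mapsto u(X_t)$ is absolutely continuous, with derivative $S_t\langle Mu,V\rangle(X_t)$.
\end{Lemma}

\begin{proof}
For $f\in C^1_b(X\times\R)$, integrating by parts in $x$ and in $s$ gives
$$\int\big(s\langle R\nabla_xf,V\rangle+\partial_sf\,\di V\big)\,d\nu\,d\mathcal N=\int(-sf+sf)\di V\,d\nu\,d\mathcal N=0 .$$
Embed $X\times\R$ in $\R^\infty$ by an orthonormal basis and apply the superposition principle. Since $X_0\in X$ a.s.\ and $\E\int_0^1|S_t|\,\|V(X_t)\|\,dt<\infty$, the paths are absolutely continuous in $X\times\R$.

The last statement is clear for $u\in C^1_b(X)$, since $\Pi V=V$. For such $u$ the H\"older inequality gives $\E\|u(X_\cdot)\|_{W^{1,1}(0,1)}\le C\|u\|_W$. By approximation, for every $u\in W$ the function $u(X_\cdot)$ coincides for a.e.\ $t$ with an absolutely continuous function $y_u$ that has the stated derivative, and $\E\max|y_u|\le C\|u\|_W$.

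If $O$ is open and $u\ge\one_O$ a.e., then almost surely $\max y_u\ge1$ when the path meets $O$. Thus $\P(X_\cdot\text{ meets }O)\le C\capa(O)$. It follows that a quasicontinuous function is continuous along almost every path. Hence almost surely $u(X_t)=y_u(t)$ for all $t$.
\end{proof}

For this process we set
$$\ell_t=|S_t|\,\|V(X_t)\|,\qquad\bar\ell_t=\limsup_{h\to0}\Big(\frac1h\int_t^{t+h}\ell_\tau^{p'}\,d\tau\Big)^{1/p'},\qquad0<t<1,$$
where $h$ takes both signs. Almost surely $\ell\in L^{p'}(0,1)$, so that $\bar\ell_t=\ell_t$ for a.e.\ $t$. We agree that $1/0=\infty$ and $1/\infty=0$.

\begin{Lemma}\label{count}
For every Borel $f:X\to[0,\infty)$ there is a random variable $Z$ such that
$$\sum_{t\in(0,1):\,f(X_t)>0}\frac{f(X_t)}{\bar\ell_t}\le Z\quad\text{a.s.},\qquad\E Z\le\int_Xf\,d\rho .$$
\end{Lemma}

\begin{proof}
Since $f$ is a series of positive multiples of characteristic functions, we may take $f=\one_A$ with $\rho(A)<\infty$. For each $n$ choose open sets $O_{n,i}$ covering $A$, numbers $\eps_{n,i}\le1/n$ and admissible functions $u_{n,i}$ with $\sum_iE_{\eps_{n,i}}(u_{n,i})\le\rho(A)+1/n$. Set
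$$Z_n=\sum_i\int_0^1e_{\eps_{n,i}}(u_{n,i})(X_t)\,dt,\qquad Z=\liminf_nZ_n .$$
Since $X_t$ has law $\nu$, Fatou's Lemma gives $\E Z\le\rho(A)$.

Fix a path along which all the $u_{n,i}$ behave as in Lemma \ref{flow}, with $u_{n,i}(X_t)=1$ whenever $X_t\in O_{n,i}$. Almost every path has these properties. Let $t_0\in(0,1)$ satisfy $X_{t_0}\in A$ and $\bar\ell_{t_0}<L<\infty$. For all small $\tau>0$,
\begin{equation}\label{leb}
\int_0^h\ell_{t_0+t}^{p'}\,dt\le L^{p'}h,\qquad0<h\le\tau .
\end{equation}
Given $n$, choose $i$ with $X_{t_0}\in O_{n,i}$, and write $u=u_{n,i}$, $\eps=\eps_{n,i}$,
$$y(t)=u(X_{t_0+t}),\qquad G(t)=\|Mu(X_{t_0+t})\|,\qquad k(t)=e^{-Lt/(p'\eps)} .$$
Then $y(0)=1$ and $|y'(t)|\le\ell_{t_0+t}G(t)$. Since $k$ decreases, \eqref{leb} implies
$$\int_0^\tau(\ell_{t_0+t}k)^{p'}dt\le\int_0^\tau(Lk)^{p'}dt\le\eps L^{p'-1}.$$
Integrating the derivative of $y\,(k-k(\tau))$ and using the H\"older inequality, we get
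$$1-k(\tau)\le\frac1\eps\int_0^\tau\Big(\frac1p\,(p\eps G)(\ell_{t_0+t}k)+\frac1{p'}\,|y|\,Lk\Big)dt\le\Big(2\int_{t_0}^{t_0+\tau}e_\eps(u)(X_t)\,dt\Big)^{1/p}L^{1/p}.$$
The same holds to the left of $t_0$. So the interval $[t_0-\tau,t_0+\tau]$ contributes at least $(1-e^{-nL\tau/p'})^p/L$ to $Z_n$.

Now take finitely many distinct times $t_j\in(0,1)$ with $X_{t_j}\in A$ and $\bar\ell_{t_j}<L_j<\infty$. For small $\tau$ the corresponding intervals are disjoint, and letting $n\to\infty$ we obtain $Z\ge\sum_j1/L_j$. The statement follows.
\end{proof}

\begin{Proposition}\label{flux}
Let $V\in\D$ with $\|V\|\le1$. For all $r\in\R$ and $\varphi\in W_b$,
$$\Big|\int_{\{g<r\}}\di(\varphi V)\,d\nu\Big|\le\int_X|\varphi|\,d\rho_r .$$
\end{Proposition}

\begin{proof}
Assume that the right hand side is finite, and let $Z$ be given by Lemma \ref{count} for $f=|\varphi|\one_{\Sigma_r}$. Since $S$ is continuous, $\bar\ell_t\le|S_t|$ for all $t$. In particular, almost surely $f(X_t)>0$ for only countably many $t$, and therefore $f=0$ $\nu$-a.e.

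For $\eta>0$ let $\psi(s)=s/(s^2+\eta)$ and $y(t)=\varphi(X_t)\psi(S_t)$. Since $|\psi(s)|\le1/|s|$ and $f(X_0)=f(X_1)=0$ a.s., almost surely
$$\sum_{t\in[0,1]:\,g(X_t)=r}|y(t)|\le Z<\infty .$$
The set $J=\{t:g(X_t)<r\}$ is relatively open in $[0,1]$. An endpoint of a component of $J$ either belongs to $J\cap\{0,1\}$ or satisfies $g(X_t)=r$. Each time occurs at most once as a left endpoint and at most once as a right endpoint. Summing over the components gives
$$\Big|\int_Jy'(t)\,dt-\one_J(1)y(1)+\one_J(0)y(0)\Big|\le Z .$$
The two boundary terms have the same expectation. Moreover, since $\int\psi'\,d\mathcal N=\int s\psi(s)\,\mathcal N(ds)=:c_\eta$,
$$\E\int_Jy'(t)\,dt=c_\eta\int_{\{g<r\}}\big(\langle M\varphi,V\rangle+\varphi\di V\big)\,d\nu .$$
As $\eta\to0$ we have $c_\eta\to1$, and the statement follows.
\end{proof}

\section{The coarea formula}

Let $(x_j)$ be dense in $X$. For $j,k\in\mathbb N$ choose a $C^1_b$ function with values in $[0,1]$, equal to $1$ on $B(x_j,1/k)$ and to $0$ outside $B(x_j,2/k)$. Let $\mathcal C\subset W_b\cap C_b(X)$ be the countable family formed by the constant $1$ and the finite maxima of these functions. Every nonempty open set $O$ has cutoffs $\chi_n\in\mathcal C$ with $\bigcup_n\{\chi_n=1\}=O$.

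\begin{Theorem}\label{ThA}
Let $\nu$ be any Borel probability measure on $X$, let $g\in W^{1,p}(X,\nu)$, and fix a Borel version of $Mg$. For a.e.\ $r\in\R$ we have $\rho(\Sigma_r)<\infty$, and there is a finite measure $\sigma_r^g$, concentrated on $\Sigma_r$, that satisfies \eqref{goal} and \eqref{main}. The coarea formula \eqref{coarea} holds for every Borel $f\ge0$.
\end{Theorem}

\begin{proof}
\emph{Step 1: the measures $\sigma_r^g$.} Let $\nu_r$ be the conditional measures of $\nu$ given $g=r$, let $q$ be the density of the absolutely continuous part of $\nu\circ g^{-1}$, and set $\sigma_r^g=q(r)\nu_r$. Then $\int_\R\sigma_r^g\,dr\le\nu$. By the Lebesgue differentiation theorem, for a.e.\ $r$
$$F_f'(r)=\int_Xf\,d\sigma_r^g<\infty\qquad\text{for }f=\chi\text{ and }f=\chi\|Mg\|^p,\quad\chi\in\mathcal C .$$
Fix such an $r$, for which also $\sigma_r^g$ is concentrated on $\Sigma_r$. For $h\ne0$ define the positive measure $m_h$ by
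\begin{equation}\label{mh}
\int_X\varphi\,dm_h=\frac{F_\varphi(r+h)-F_\varphi(r)}h .
\end{equation}
Then $m_h(X)\to\sigma_r^g(X)$, and $\liminf_{h\to0}m_h(O)\ge\sigma_r^g(O)$ for open $O$. So $m_h\to\sigma_r^g$ weakly, which is \eqref{goal}.

\emph{Step 2: the upper bound.} For the same $r$, Lemma \ref{upper} applied to the cutoffs in $\mathcal C$ gives
$$\rho_r(O)\le\int_Oa\,\Phi(\|Mg\|/a)\,d\sigma_r^g<\infty$$
for all open $O$ and $a>0$. By outer regularity of finite measures, this extends to Borel sets. The infimum of $a\Phi(s/a)$ over rational $a>0$ is $s$. Hence
\begin{equation}\label{up}
\rho_r\le\|Mg\|\,\sigma_r^g .
\end{equation}

\emph{Step 3: the lower bound.} Let $V\in\D$ and consider the process of Lemma \ref{flow}. Set $b_t=1/\bar\ell_t$ if $\bar\ell_t>0$ and $b_t=0$ otherwise, and let
$$N_r=\sum_{t\in(0,1):\,g(X_t)=r}b_t,\qquad n_V(r)=\E N_r .$$
The sets $\{(r,\omega):N_r(\omega)>c\}$ are countable unions of projections of Borel sets, so they are universally measurable and the Fubini Theorem applies. Lemma \ref{count} gives $n_V(r)\le\rho(\Sigma_r)$. By the area formula for the absolutely continuous function $t\mapsto g(X_t)$,
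$$\int_\R n_V(r)\,dr=\E\int_0^1b_t\,|S_t|\,|\langle Mg,V\rangle(X_t)|\,dt=\int_{\{V\ne0\}}\frac{|\langle Mg,V\rangle|}{\|V\|}\,d\nu .$$
Since $\Pi Mg=Mg$, Lemma \ref{tangent} provides $V_k\in\D$ converging a.e.\ to $Mg/\|Mg\|$ on $\{Mg\ne0\}$. Then $\int_\R n_{V_k}\,dr\to\int_X\|Mg\|\,d\nu$. On the other hand,
$$n_{V_k}(r)\le\rho(\Sigma_r)\le\int_X\|Mg\|\,d\sigma_r^g\ \text{ for a.e.\ }r,\qquad\int_\R\int_X\|Mg\|\,d\sigma_r^g\,dr\le\int_X\|Mg\|\,d\nu .$$
Thus the last inequality is an equality, and for a.e.\ $r$ the two sides of \eqref{up} have the same total mass. This proves \eqref{main}. Likewise the two sides of $\int_\R\|Mg\|\sigma_r^g\,dr\le\|Mg\|\nu$ have the same finite mass, so they coincide. This is \eqref{coarea}.
\end{proof}

\section{Surface measures at every level}

Let $V\in\D$ and $\alpha<\beta$. Applying \eqref{leibniz} to the function $\int_\alpha^\beta\one_{\{g<s\}}\,ds\in W_b$, we obtain
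\begin{equation}\label{layer}
\int_{\{\alpha<g\le\beta\}}\langle Mg,V\rangle\,d\nu=\int_\alpha^\beta\Big(\int_{\{g<s\}}\di V\,d\nu\Big)ds .
\end{equation}
We call $V$ \emph{noncritical} if $V$ and $\di V$ vanish a.e.\ on $\{Mg=0\}$. In this case $\di V=0$ a.e.\ on each level set of $g$, so the inner integral in \eqref{layer} is continuous in $s$. For $\varphi\in W_b$, the field $\varphi V$ is noncritical if either $V$ is noncritical or $\varphi=0$ a.e.\ on $\{Mg=0\}$.

The next lemma follows the arguments of \cite[Sects.~3, 4]{DLT}; compare also \cite{BM}.

\begin{Lemma}\label{weight}
Let $V\in\D$ be noncritical, with $\zeta:=\langle Mg,V\rangle\ge0$. There are finite measures $\mu_r$, $r\in\R$, concentrated on $\Sigma_r$ and vanishing on polar sets, such that for every bounded quasicontinuous $\varphi$
$$F_{\zeta\varphi}\in C^1(\R),\qquad F_{\zeta\varphi}'(r)=\int_X\varphi\,d\mu_r .$$
\end{Lemma}

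\begin{proof}
For $I=(\alpha,\beta]$ let $m_I=|I|^{-1}\one_{\{g\in I\}}\zeta\nu$. If $\varphi\in W_b$, then \eqref{layer} for $\varphi V$ shows that $\int\varphi\,dm_I$ converges as $\alpha,\beta\to r$. If $u\in W$ and $\one_O\le u\le1$, the same formula gives
$$m_I(O)\le\int_X\big(u\,|\di V|+\|Mu\|\,\|V\|\big)\,d\nu .$$
So the masses of the $m_I$ are bounded, and $\sup_Im_I(O)\to0$ as $\capa(O)\to0$, $O$ open. By Lemma \ref{cutoff}(ii) and the Prokhorov Theorem, $m_I$ converges weakly to a measure $\mu_r$ as $\alpha,\beta\to r$. For open $O$ we have $\mu_r(O)\le\sup_Im_I(O)$, so $\mu_r$ vanishes on polar sets.

By the Tietze Theorem, a bounded quasicontinuous $\varphi$ agrees with a continuous function having the same bound, outside an open set of arbitrarily small capacity. Hence $\int\varphi\,dm_I\to\int\varphi\,d\mu_r$. Since $\alpha$ and $\beta$ may tend to $r$ in any way, $F_{\zeta\varphi}$ is continuously differentiable. For $\varphi=\min\{1,|g-r|\}$ the limit is $0$, so $\mu_r$ is concentrated on $\Sigma_r$.
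\end{proof}

To identify $\mu_r$ we need fields that are locally almost normal to the level sets.

\begin{Lemma}\label{ident}
Let $\|Mg\|$ be quasicontinuous. Assume that there are countably many quasi open sets $O_k$, numbers $a_k>0$ and fields $V_k\in\D$ such that
\begin{equation}\label{N}
\|V_k\|\le1,\qquad\langle Mg,V_k\rangle\ge a_k\text{ a.e.\ in }O_k,\qquad\|Mg\|=\sup_ka_k\one_{O_k}\text{ outside a polar set}.
\end{equation}
If $\zeta$ in Lemma \ref{weight} is quasicontinuous, then for every $r$ we have $\zeta\rho_r=\|Mg\|\mu_r$ on $\{\zeta>0\}$.
\end{Lemma}

\begin{proof}
For rational $a,b>0$ let $O=\{\|Mg\|<a,\ \zeta>b\}$. Let $U$ be open and let $\chi_n$ be cutoffs of $O\cap U$. Since $\chi_n\,a\Phi(\|Mg\|/a)\le(a/b)\chi_n\zeta$, Lemmas \ref{upper} and \ref{weight} give $\rho_r(\{\chi_n=1\})\le(a/b)\int\chi_n\,d\mu_r$. Thus $\rho_r(O\cap U)\le(a/b)\mu_r(O\cap U)$, and by outer regularity $\rho_r\le(a/b)\mu_r$ on $O$. In particular $\rho_r(O)<\infty$. It follows that on $\{\zeta>0\}$ the measure $\rho_r$ has a density $D$ with respect to $\mu_r$, and $D\le\|Mg\|/\zeta$.

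Now let $c>0$ be rational, let $O'=O\cap O_k\cap\{\zeta<c\}$, and let $\chi_n$ be cutoffs of $O'\cap U$. The field $\chi_nV_k$ is noncritical, and $a_k\chi_n\zeta\le c\langle Mg,\chi_nV_k\rangle$ a.e. Differentiating \eqref{layer} at $r$ and using Proposition \ref{flux}, we get
$$a_k\int_X\chi_n\,d\mu_r\le c\int_{\{g<r\}}\di(\chi_nV_k)\,d\nu\le c\int_X\chi_n\,d\rho_r .$$
So $a_k\mu_r(O'\cap U)\le c\rho_r(O'\cap U)$. Since $\rho_r(O')<\infty$, outer regularity gives $D\ge a_k/c$ $\mu_r$-a.e.\ on $O'$. Varying $a,b,c,k$ we obtain $D\ge\|Mg\|/\zeta$.
\end{proof}

The first main result of this section needs no assumption on $\nu$.

\begin{Theorem}\label{ThB}
Let $g\in W^{1,p}(X,\nu)$ satisfy $Mg\ne0$ a.e.\ and $\Psi=Mg/\|Mg\|^2\in\D$. Then there are finite measures $\sigma_r^g$, $r\in\R$, concentrated on $\Sigma_r$, such that $F_\varphi\in C^1(\R)$ and $F_\varphi'(r)=\int_X\varphi\,d\sigma_r^g$ for every bounded quasicontinuous $\varphi$. If $\|Mg\|$ is quasicontinuous, then
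$$\|Mg\|\,\sigma_r^g=\rho_r\qquad\text{for every }r\in\R .$$
\end{Theorem}

\begin{proof}
The first statement is Lemma \ref{weight} with $V=\Psi$ and $\zeta=1$. For rational $a>0$ let $\chi_{a,n}$ be cutoffs of $\{\|Mg\|>a\}$. The sets $\{\chi_{a,n}>1/2\}$, the numbers $a$ and the fields $a\min\{1,2\chi_{a,n}\}\Psi$ satisfy \eqref{N}. So Lemma \ref{ident} gives the second statement.
\end{proof}

The normalized measure of \cite{DLT} is $\sigma_r^g$ times the trace of $\|Mg\|$. It is defined under Hypotheses \ref{h1} and \ref{h2} when $\|Mg\|\in W^{1,p}(X,\nu)$ for some $p>1$, and the trace is then the quasicontinuous version \cite[Thm.~4.4]{DLT}. By Theorem \ref{ThB} this measure is $\rho_r$. Hence the normalized measures of two such functions agree on the intersection of any two of their level sets, even if the sublevel sets are different.

\subsection{Differentiable measures}

Under Hypothesis \ref{h3} the constant fields can do the work of $\Psi$. When $Mg$ is quasicontinuous we set
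$$\hat\sigma_r=\one_{\{Mg\ne0\}}\|Mg\|^{-1}\rho_r .$$

\begin{Proposition}\label{local}
Let Hypothesis \ref{h3} hold and let $Mg$ be quasicontinuous. There is an increasing sequence of quasicontinuous functions $\theta_n\ge0$ with the following properties. The field $Mg$ is bounded and nonzero on each set $\{\theta_n>0\}$, and these sets cover $\{Mg\ne0\}$ up to a polar set. If $\varphi$ is bounded, quasicontinuous and zero outside $U_n:=\{\theta_n>1/n\}$, then $F_\varphi\in C^1(\R)$ and $F_\varphi'(r)=\int_X\varphi\,d\hat\sigma_r$ for every $r$.
\end{Proposition}

\begin{proof}
Let $(z_j)$ be a sequence of unit vectors, every tail of which is dense in the unit sphere. For rational $a>0$, the sets $\{\langle Mg,z_j\rangle>a\}$, the numbers $a$ and the constant fields $z_j$ satisfy \eqref{N}. Let $\chi_{j,n}$ be cutoffs of $\{\langle Mg,z_j\rangle>0,\ \|Mg\|<j\}$. The field $V=\sum_{j\le n}\chi_{j,n}z_j$ is noncritical, and we set $\theta_n=\langle Mg,V\rangle$. The first two properties are clear. For the last one, write $\varphi=\theta_n\tilde\varphi$ with $\tilde\varphi=\varphi/\max\{\theta_n,1/n\}$. By Lemmas \ref{weight} and \ref{ident} with $\zeta=\theta_n$,
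$$F_\varphi'(r)=\int_X\tilde\varphi\,d\mu_r=\int_{U_n}\frac{\tilde\varphi\,\theta_n}{\|Mg\|}\,d\rho_r=\int_X\varphi\,d\hat\sigma_r .$$
\end{proof}

So the surface measure always exists locally, away from the critical points. The second main result says exactly when it exists globally.

\begin{Theorem}\label{ThC}
Let Hypothesis \ref{h3} hold, let $g\in W^{1,p}(X,\nu)$ with $Mg$ quasicontinuous, and let $r\in\R$ be such that $\Sigma_r\cap\{Mg=0\}$ is polar. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $F_\varphi$ is differentiable at $r$ for every $\varphi\in W$.
\item[(b)] There is $K>0$ such that $\int_{\{|g-r|<h\}}|\varphi|\,d\nu\le Kh\|\varphi\|_W$ for all $\varphi\in W$ and $h>0$.
\item[(c)] The measure $\hat\sigma_r$ is finite, $W\subset L^1(X,\hat\sigma_r)$, and
$$F_\varphi'(r)=\int_{\Sigma_r}\frac{\varphi}{\|Mg\|}\,d\rho$$
for every $\varphi\in W$ and for every bounded quasicontinuous $\varphi$.
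\end{itemize}
\end{Theorem}

\begin{proof}
Obviously (c) implies (a). Let $m_h$ be defined by \eqref{mh}. If (a) holds, $\sup_{h\ne0}|\int\varphi\,dm_h|<\infty$ for each $\varphi\in W$. By the uniform boundedness principle the $m_h$ are bounded in the dual of $W$. Testing $m_h+m_{-h}$ with $|\varphi|$ we get (b).

Assume (b). Then
\begin{equation}\label{equi}
\int_X|\varphi|\,dm_h\le2K\|\varphi\|_W,\qquad\varphi\in W,\ h\ne0,
\end{equation}
and so $m_h(O)\le2K\capa(O)$ for open $O$. Let $\zeta_n=\min\{1,(n\theta_n-1)^+\}$. These functions vanish outside $U_n$ and increase to $1$ $\hat\sigma_r$-a.e. Proposition \ref{local} and \eqref{equi} give $\int\zeta_n\,d\hat\sigma_r\le2K$, so $\hat\sigma_r$ is finite.

Fix $\eta>0$. By Lemma \ref{cutoff}(ii) there is a compact set $H$ with $\capa(X\setminus H)<\eta$, on which $g$ and all the $\theta_n$ are continuous, and which does not meet the polar set $\Sigma_r\cap\{\sup_n\theta_n=0\}$. The compact sets $H\cap\{|g-r|\le1/n\}\cap\{n\theta_n\le2\}$ decrease and have empty intersection, so they are empty for large $n$. For such $n$ and $0<|h|\le1/n$,
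$$\int_X(1-\zeta_n)\,dm_h\le m_h(X\setminus H)\le2K\eta .$$
Let $\varphi$ be bounded and quasicontinuous. Applying Proposition \ref{local} to $\varphi\zeta_n$, we obtain
$$\limsup_{h\to0}\Big|\int_X\varphi\,dm_h-\int_X\varphi\zeta_n\,d\hat\sigma_r\Big|\le2K\eta\sup|\varphi| .$$
Letting $n\to\infty$ and then $\eta\to0$ gives the formula in (c) for $\varphi$.

By \eqref{equi} and monotone convergence, it follows that $\int|\varphi|\,d\hat\sigma_r\le2K\|\varphi\|_W$ for all $\varphi\in W$. This bound, \eqref{equi} and the density of $W_b$ extend the formula to $W$.
\end{proof}

\subsection{Integration by parts formulae}

For any $\nu$, any $g\in W$ and any $V\in\D$, comparing \eqref{layer} with \eqref{coarea} yields the Divergence Theorem
\begin{equation}\label{divae}
\int_{\{g<r\}}\di V\,d\nu=\int_{\Sigma_r}\Big\langle V,\frac{Mg}{\|Mg\|}\Big\rangle\,d\rho\qquad\text{for a.e.\ }r .
\end{equation}
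For differentiable measures we can treat a prescribed level.

\begin{Theorem}\label{ThD}
Let Hypothesis \ref{h3} hold and let $g\in W^{1,p}(X,\nu)$. If $\rho(\Sigma_r)<\infty$, there is a field $n_r$ with $\|n_r\|\le1$, unique up to $\rho_r$-null sets, such that
\begin{equation}\label{parts}
\int_{\{g<r\}}\langle M\varphi,z\rangle\,d\nu=\int_{\{g<r\}}\varphi\,v_z\,d\nu+\int_{\Sigma_r}\varphi\,\langle n_r,z\rangle\,d\rho,\qquad\varphi\in W_b,\ z\in X .
\end{equation}
We have $\rho(\Sigma_r)<\infty$ and $n_r=Mg/\|Mg\|$
\begin{itemize}
\item[(i)] for a.e.\ $r$;
\item[(ii)] if $Mg$ is quasicontinuous, for every $r$ such that $\int_{\{|g-r|<h\}}(1+\|Mg\|^p)\,d\nu=O(h)$ as $h\to0^+$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Proposition \ref{flux}, the functional $\varphi\mapsto\int_{\{g<r\}}\di(\varphi z)\,d\nu$ has norm at most $\|z\|$ on the dense subspace $W_b$ of $L^1(X,\rho_r)$. It is represented by a unique $n^z\in L^\infty(X,\rho_r)$, which is linear in $z$ and satisfies $|n^z|\le\|z\|$. Let $(z_k)$ be an orthonormal basis. Using rational combinations of the $z_k$ we get $\sum_k(n^{z_k})^2\le1$ $\rho_r$-a.e. Then $n_r=\sum_kn^{z_k}z_k$ is the required field.

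(i) For a.e.\ $r$, $\rho_r$ is finite and \eqref{divae} holds for all the fields $\chi z_k$ with $\chi\in\mathcal C$. Since $\mathcal C$ determines finite signed measures, $n_r=Mg/\|Mg\|$.

(ii) Lemma \ref{upper} with $\chi=1$ gives $\rho(\Sigma_r)<\infty$. With cutoffs of $\{\|Mg\|<a\}$ it gives $\rho_r(\{\|Mg\|<a\})\le Ca$, so $Mg\ne0$ $\rho_r$-a.e. Let $\varphi\in W_b$ vanish outside $U_n$. Then $\varphi z$ is noncritical, and Proposition \ref{local} applies to $\varphi\langle Mg,z\rangle$. Differentiating \eqref{layer} at $r$ and comparing with \eqref{parts}, we get
$$\int_X\varphi\,\Big\langle n_r-\frac{Mg}{\|Mg\|},z\Big\rangle\,d\rho_r=0 .$$
Taking as $\varphi$ the cutoffs of $U_n\cap U$, for arbitrary open $U$, we conclude that $n_r=Mg/\|Mg\|$ $\rho_r$-a.e.\ in every $U_n$.
\end{proof}

In particular, if $g\in C^1_b(X)$ and its law has a bounded density, \eqref{parts} holds with the unit normal at every level.

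\section{Uniformly convex functions and invariant measures of SPDEs}

Condition (b) of Theorem \ref{ThC} can be checked without differentiating $Mg$.

\begin{Theorem}\label{convex}
Let $X$ be infinite dimensional, let $R$ be one to one, and let Hypothesis \ref{h3} hold with $v_z\in L^q(X,\nu)$ for all $z\in X$ and $q<\infty$. Let $g\in C^1(X)$ have gradient bounded on bounded sets, and assume that for some $c>0$
$$\langle\nabla g(x)-\nabla g(y),x-y\rangle\ge c\|x-y\|^2,\qquad x,y\in X .$$
Then for every $r>\min g$ we have $\rho(\Sigma_r)<\infty$,
$$F_\varphi'(r)=\int_{\Sigma_r}\frac{\varphi}{\|R\nabla g\|}\,d\rho,\qquad\varphi\in C_b(X)\cup W^{1,p}(X,\nu),$$
and \eqref{parts} holds with $n_r=R\nabla g/\|R\nabla g\|$.
\end{Theorem}

\begin{proof}
Let $q=2p'$ and fix an integer $n>q$. Since $R^*(X)$ is dense, it contains orthonormal vectors $h_j=R^*z_j$, $j=1,\dots,n$. Let $P$ be the orthogonal projection on their span $L$. Define $Y(x)=\sum_jY_j(x)h_j\in L$ by requiring that $x-Y(x)$ be the minimum point of $g$ on $x+L$. Then $Y(x+h)=Y(x)+h$ for $h\in L$, and $P\nabla g(x-Y(x))=0$. The assumption on $g$ gives
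\begin{equation}\label{Y}
\langle\nabla g(x),Y(x)\rangle\ge c\|Y(x)\|^2,\qquad c\|Y(x')-Y(x)\|\le\|P\nabla g(x'-Y(x))\| .
\end{equation}
By the second inequality $Y$ is continuous.

\emph{Step 1: $1/\|Y\|\in L^q(X,\nu)$.} The identity
$$\int_X\big(f(x+th_j)-f(x)\big)\,\nu(dx)=\int_0^t\int_Xf(x+sh_j)\,v_{z_j}(x)\,\nu(dx)\,ds$$
holds for $f\in C^1_b(X)$, hence for all bounded Borel $f$. Differentiating at $t=0$, we get
\begin{equation}\label{ibpY}
\int_X\partial_{h_j}\big(\varphi\,\psi(Y)\big)\,d\nu=\int_X\varphi\,\psi(Y)\,v_{z_j}\,d\nu,\qquad\varphi\in C^1_b(X),\ \psi\in C^1_b(L).
\end{equation}
Let $H_\eta=(\eta+\|Y\|^2)^{-1/2}$ and $v=(\sum_jv_{z_j}^2)^{1/2}$. Take $\varphi=1$ and $\psi(Y)=Y_jH_\eta^q$, and sum over $j$. This gives
$$(n-q)\int_XH_\eta^q\,d\nu\le\int_Xv\,H_\eta^{q-1}\,d\nu .$$
So $\|H_\eta\|_q\le\|v\|_q/(n-q)$, and we let $\eta\to0$.

\emph{Step 2: a transversal field.} By \eqref{ibpY}, the field $V_\eta=c^{-1}H_\eta^2\sum_jY_jz_j$ belongs to $\D$, and
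$$c\,\di V_\eta=nH_\eta^2-2\|Y\|^2H_\eta^4-H_\eta^2\sum_jY_jv_{z_j}.$$
By Step 1 and dominated convergence, $V_\eta$ and $\di V_\eta$ converge in $L^{p'}$ as $\eta\to0$. The limit $V$ belongs to $\D$ and has divergence in $L^{p'}$. By \eqref{Y}, $\langle R\nabla g,V\rangle\ge1$ a.e.

\emph{Step 3: conclusion.} Let $\vartheta\in C^1(\R)$ be nondecreasing, with $\vartheta(t)=t$ for $t\le r+1$ and $\vartheta$ constant for $t\ge r+2$. The sublevel sets of $g$ are bounded, so $\tilde g=\vartheta\circ g\in C^1_b(X)$. It suffices to prove the statement for $\tilde g$. The field $M\tilde g$ is bounded, continuous and nonzero on $\Sigma_r$. For $\varphi\in W_b$ and $0<h<1$, \eqref{layer} gives
$$\int_{\{|\tilde g-r|<h\}}|\varphi|\,d\nu\le2h\,\|\di(|\varphi|V)\|_1\le2h\big(\|\di V\|_{p'}+\|V\|_{p'}\big)\|\varphi\|_W .$$
This extends to $W$ by density, and for $h\ge1$ the bound in Theorem \ref{ThC}(b) is trivial. So Theorems \ref{ThC} and \ref{ThD}(ii) apply.
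\end{proof}

Let $X=L^2(0,1)$ and let $A$ be the Dirichlet Laplacian. Section 8 of \cite{DLT} deals with the invariant measures of the stochastic Burgers equation and of
$$dX(t)=[AX(t)+f(X(t))]\,dt+(-A)^{-\gamma/2}dW(t),\qquad0\le\gamma<1,$$
where $f$ is a decreasing polynomial of odd degree greater than $1$ and $W(t)$ is a cylindrical Wiener process. By results of Da Prato and Debussche, stated in \cite[Thms.~8.2, 8.7]{DLT}, these measures satisfy the assumptions of Theorem \ref{convex} with $R$ a suitable negative power of $-A$. In \cite{DLT} surface measures are obtained on hyperplanes and on spheres centered at $0$, in the latter case for $\gamma\le1/2$. Theorem \ref{convex} covers all spheres for all $\gamma\in[0,1)$, and also functions $g$ that have no second derivatives.

\section{Final remarks and bibliographical notes}

\emph{1. The side conditions cannot be dropped.} One might hope that \eqref{main} holds at every level under Hypotheses \ref{h1} and \ref{h2} alone. This is false. Let $X=\R$, $R=I$, let $\phi$ be the standard Gaussian density, and take
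$$g(x)=\int_0^x\max\{1,-\log|t|\}\,dt,\qquad\nu(dx)=g'(x)\phi(g(x))\,dx .$$
Both hypotheses hold, with $\Psi=1/g'$ and $\di\Psi=-g$, and $\sigma_0^g=\phi(0)\delta_0$. For $a>0$ let $\chi\in C^1_b(\R)$ have values in $[0,1]$, with $\chi(0)=1$ and $\chi(x)=0$ for $|x|\ge e^{-a}$. Proposition \ref{flux} with $V=a\chi\Psi$ gives $\rho(\{0\})\ge a\phi(0)$. So $\rho(\Sigma_0)=\infty$, and no real valued version of $\|Mg\|$ satisfies \eqref{main} at $r=0$.

Each of the three standing assumptions of Theorem \ref{ThC} is needed too. Take $R=I$, $r=0$ and
\begin{itemize}
\item $X=\R$, $g(x)=x$, and $\nu$ with density proportional to $(1+\one_{(0,\infty)})\phi$, so that $\nu$ is not differentiable;
\item $X=\R$, $g(x)=x+x^+$, $\nu=\mathcal N$, so that $Mg$ is not quasicontinuous;
\item $X=\R^2$, $g(x)=\|x\|^2$, $\nu=\mathcal N\otimes\mathcal N$, $p>2$, so that the critical point is not polar.
\end{itemize}
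In each case (b) holds by the Sobolev embedding, while $F_1$ has a corner at $0$. These examples also show that Theorem \ref{ThA} cannot hold for every $r$.

\medskip

\emph{2. Dependence on $p$.} Assume Hypothesis \ref{h1}, and write $e_\eps^{(p)}$ and $\rho^{(p)}$ to display the exponent. For $1<q<p$ and $s\ge0$ we have $(s^q-1)/q\le(s^p-1)/p$. With $s=p\eps\|Mu\|/u$ this gives $e^{(q)}_\eps(u^{p/q})\le e^{(p)}_\eps(u)$ for $0\le u\le1$. Hence $\rho^{(q)}\le\rho^{(p)}$. Let $\rho_*$ be the largest Borel measure dominated by all the $\rho^{(1+1/k)}$, $k\in\mathbb N$.

For $g\in W^{1,p}(X,\nu)$ and a.e.\ $r$, Theorem \ref{ThA} shows that the restrictions to $\Sigma_r$ of these measures coincide for large $k$. So $\rho_*$ satisfies \eqref{coarea} for all $g\in\bigcup_{p>1}W^{1,p}(X,\nu)$. In the same way, by Theorem \ref{ThB}, all the normalized measures of \cite{DLT} are restrictions of $\rho_*$. For Gaussian $\nu$ it therefore agrees with the measure of \cite{FP} on the level sets considered in \cite[Prop.~6.2]{DLT}. We do not claim agreement on all Borel sets, and we have not treated $p=1$ or higher codimension.

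\medskip

\emph{3. Origin of the tools.} For $p=2$, $E_\eps$ is the surface term of the Ambrosio--Tortorelli functional \cite{ATo}. The idea of defining a surface measure by penalizing the volume of neighborhoods goes back to De Giorgi \cite{DCP}. Lemma \ref{count} is an inequality in the spirit of Rice's formula for level crossings. In doubling spaces with a Poincar\'e inequality, families of curves are compared with the Hausdorff measure of codimension one in \cite{HMM}. Adding a variable to make a field divergence free, as in Lemma \ref{flow}, is a device of Smirnov \cite{Sm}. Proposition \ref{local} is a Sobolev counterpart of the local constructions in \cite{Ug,Pu}. The finiteness of the perimeter of almost all sublevel sets, which is part of Theorem \ref{ThD}(i), was proved in \cite{DL} when the $v_z$ have moments of all orders.

\end{document}
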